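# The symbol theorem on stratified manifolds by rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nazaikinskii, Savin and Sternin defined zero-order pseudodifferential operators with a parameter on compact stratified manifolds. Their main theorem identifies these operators, modulo compact families, with compatible tuples of symbols, and shows that elliptic operators are Fredholm. We give a short proof for any number of strata. It uses only the classical calculus on smooth manifolds, the Calderón–Vaillancourt inequality and elementary facts about C\*-algebras. Two clauses of the original statement are false. We give counterexamples and prove that both clauses hold after taking norm closures.

## 1. The theorem

### Definitions

The definitions are those of [1]. Let $M=M_0\supset\dots\supset M_k$ be a compact stratified manifold of length $k$ and positive dimension, with regular part $M^\circ=M\setminus M_1$.

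A chart at $z$ identifies a neighbourhood of $z$ with a neighbourhood of the origin in a model space $X$. If $z$ is regular, $X=\mathbb R^m$. Otherwise $X=\mathbb R^m\times K_\Omega$, where $K_\Omega$ is the infinite cone over the *link* $\Omega$, a compact stratified manifold of smaller length. We use coordinates $(x,r,\omega)$ and put $t=-\log r$, $n=\dim\Omega$, $c=(n+1)/2$. Near the edge $r=0$, diffeomorphisms and changes of chart have the form
$$(x,r,\omega)\mapsto(F(x),r,G(x,\omega)),\tag{1}$$
and functions in $C^\infty(M)$ depend only on $x$. A *cutoff at* $z$ is such a function, real, supported in a chart and equal to $1$ near $z$.

In a chart the measure is $h\,r^n\,dx\,dr\,d\omega$. Here $d\omega$ is a measure of the same kind on $\Omega$, and $h$ is positive and smooth on the blow-up, that is, up to all faces $r=0$.

Fix a finite-dimensional vector space $V$. Families of operators $A(v)$, $v\in V$, carry the supremum norm. Let $\mathcal J=C_0(V,\mathcal K(L^2(M)))$. Let $J_\infty\subset\mathcal J$ consist of the Schwartz families of compact operators that remain such when composed, on both sides, with any number of vector fields generating diffeomorphisms of $M$.

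A smooth family $A$ on $L^2(M)$ belongs to $\Psi=\Psi(V,M)$ if, for all $\varphi,\psi\in C^\infty(M)$:

* **(i)** $\psi A\varphi\in J_\infty$ when the supports are disjoint.
* **(ii)** $\psi A\varphi$ is a classical zero-order operator with parameter when the supports lie in a regular chart.
* **(iii)** When the supports lie in a singular chart, $\psi A\varphi$ equals, modulo $J_\infty$,
$$\operatorname{Op}(P)=r^{-c}P(x,r,rv,rD_x,D_t)\,r^{c}.$$
Here derivatives act first, and $P(x,r,\cdot)\in\Psi(V\times\mathbb R^{m+1},\Omega)$ is smooth and compactly supported in $(x,r)\in\mathbb R^m\times[0,\infty)$. Its parameter is written $\lambda=(w,\eta,p)$.

Smooth dependence on auxiliary parameters, such as $(x,r)$, means that all data in (i)–(iii) depend smoothly on them, with locally uniform estimates.

Put $\zeta=(v,\xi)$, with $\xi$ dual to $x$. At a regular point, $\sigma_z(A)(\zeta)$ is the principal symbol. At a singular point, with $\varphi,\psi$ cutoffs at $z$,
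$$\sigma_z(A)(\zeta)=r^{-c}P(0,0,r\zeta,D_t)\,r^c\quad\text{on }L^2(K_\Omega).\tag{2}$$
Symbols are considered for $\zeta\ne0$. If $V\times\mathbb R^m=\{0\}$, the single value $\zeta=0$ is used instead. Grouping the points by strata gives $\sigma(A)=(\sigma_0,\dots,\sigma_k)$.

The space $\Sigma$, with the supremum norm, consists of the tuples that have this form at each point, are smooth up to the boundaries of the blown-up strata, and are *compatible*. Explicitly, take a chart at the $l$th stratum and $j<l$. Write $\sigma_j$ as a function of $(x,r)$, of $\lambda=(rv,r\xi,p)$ and of a covector on the stratum $\Omega_j$. It must be smooth up to $r=0$, with
$$\sigma_j|_{r=0}=\sigma_j(P_x),\tag{3}$$
where $P_x$ is the family on $\Omega$ that defines $\sigma_l$ at $x$.

A family is *elliptic* if all values of all its symbols are invertible. It is *Fredholm with parameter* if every $A(v)$ is Fredholm and $A(v)^{-1}$ exists and is uniformly bounded for large $v$.

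### Statement

The main theorem of [1, §§6.4–6.5] asserts that $\Psi$ and $\Sigma$ are local C\*-algebras, that $\sigma$ induces an isomorphism $\Psi/(\Psi\cap\mathcal J)\cong\Sigma$, and that elliptic operators are Fredholm with parameter.

Section 6 shows that, in general, neither $\Psi$ nor $\Sigma$ is closed under adjoints, and $\sigma:\Psi\to\Sigma$ is not onto. Some enlargement is therefore necessary. The norm closures $\overline\Psi$ and $\overline\Sigma$ suffice.

**Theorem.**

* **(a)** For $A\in\Psi$ we have $\sigma(A)\in\Sigma$ and $\|\sigma(A)\|=\|A+\mathcal J\|$. In particular $\ker\sigma=\Psi\cap\mathcal J$, and $\sigma$ extends to $\overline\Psi$.
* **(b)** An element of $\overline\Psi$ is Fredholm with parameter if and only if it is elliptic.
* **(c)** $\overline\Psi$ is a C\*-algebra containing $\mathcal J$, and $\sigma$ induces a \*-isomorphism $\overline\Psi/\mathcal J\cong\overline\Sigma$.
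* **(d)** Let $\Sigma^\infty\supset\Sigma$ consist of the elements of $\overline\Sigma$ that are smooth up to the boundary, and let $\Psi^\infty=\sigma^{-1}(\Sigma^\infty)\supset\Psi$. These are local C\*-algebras, and $\Psi^\infty/\mathcal J\cong\Sigma^\infty$.

Thus the kernel and Fredholm statements are proved as originally stated, while (c) and (d) correct the two false clauses. We neither use nor reprove the assertion of [1] that $\Psi$ itself is closed under products. All such products lie in $\Psi^\infty$, where $\sigma$ is multiplicative.

### Previous work and what is new

The only earlier proof I know for this class and arbitrary length is [1], to which the sequel [2] refers. It rests on a representation-theoretic localization principle of Plamenevskii and Senichkin, an abstract theory of infinitesimal operators and their translation invariance, an operator-valued composition formula, and quantization one stratum at a time. Manifolds with edges are treated in [3], and other calculi on stratified spaces in [4, 5]. Fredholm criteria for groupoid calculi are derived in [6] from amenability and exhaustive families of representations.

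None of that machinery is used here. One positivity argument gives the kernel, the norm formula and the Fredholm criterion. Rescaling reduces products and coordinate changes, for a dense class of operators, to the classical calculus. Compatibility becomes a continuity condition, so one partition of unity quantizes on all strata at once. The new contributions are this proof, the counterexamples and the corrected statement.

Local models go back to Simonenko [7] and also appear in [1]. The dense class is a version of the small edge and groupoid calculi [8, 9]. Defining operators through rescaled charts is familiar from bounded geometry; see [10].

## 2. The local principle

Call a bounded continuous family $A$ *local* if $[A,f]\in\mathcal J$ for all $f\in C(M)$. Local families form a C\*-algebra.

Condition (i) implies locality, by Kasparov's argument [11, §5.4]. For real $f$, let $E_j$ be the indicator of $\{j\varepsilon\le f<(j+1)\varepsilon\}$, and put $f_\varepsilon=\sum j\varepsilon E_j$. Then
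$$[f_\varepsilon,A]=\sum(i-j)\varepsilon\,E_iAE_j .$$
The terms with $|i-j|\ge2$ lie in $\mathcal J$ by (i). The sum of the others has norm at most $2\varepsilon\|A\|$. Now let $\varepsilon\to0$.

Fix $z$, and let $U$ be a neighbourhood shrinking to $z$. Write $A\approx B$ if
$$\|1_U(A-B)\|+\|(A-B)1_U\|\to0 .$$
Every $K\in\mathcal J$ satisfies $K\approx0$, because $1_U\to0$ strongly and the values of $K$ form a precompact set of compact operators. Applying this to $[A,\chi]$, with $\chi$ a cutoff at $z$, gives
$$\|1_UA(1-1_{U_0})\|+\|(1-1_{U_0})A1_U\|\to0\tag{4}$$
for local $A$ and each fixed neighbourhood $U_0$. In particular $A\approx\chi A\chi$, so near $z$ we may regard $A$ as acting on $L^2(X)$.

On $X$ we freeze the density $h$ at $h(0,0,\omega)$. The ratio of the true and frozen measures tends to $1$ at $z$. By (4), the two corresponding adjoints of $\chi A\chi$ are related by $\approx$.

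Let $\delta_\mu$ be the unitary multiple of $f\mapsto f(\mu x,\mu r,\omega)$. A bounded family $B$ on $L^2(X)$, not necessarily continuous, is *homogeneous* if $B(\mu v)=\delta_\mu B(v)\delta_\mu^{-1}$. Since the dilates of $U$ exhaust $X$, such a family satisfies
$$\|1_UB1_U\|=\|B\|.\tag{5}$$

A *model* of $A$ at $z$ is a homogeneous $B$ with $A\approx B$. We denote it by $N_zA$. By (5), it is already determined by the condition $\|1_U(A-B)1_U\|\to0$, and
$$\|N_zA\|=\lim\|1_UA1_U\|\le\|A+\mathcal J\|.\tag{6}$$
It is the strong limit of $\delta_\mu^{-1}A(\mu v)\delta_\mu$ as $\mu\to\infty$. Hence a change of chart (1) conjugates it by the map $(dF(0)x,r,G(0,\omega))$. We identify models related in this way.

Let $\mathcal L$ be the set of local families that have a model at every point, in every chart.

**Lemma 1.** *$\mathcal L$ is a C\*-algebra, and each $N_z$ is a \*-homomorphism. For $A\in\mathcal L$ we have $\|A+\mathcal J\|=\sup_z\|N_zA\|$. Moreover, $A$ is Fredholm with parameter if and only if every $N_zA$ is invertible as a bounded family.*

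*Proof.* The set $\mathcal L$ is norm closed by (6), and $\approx$ respects sums and adjoints. If $A\approx B$ and $A'\approx B'$, write
$$AA'-BB'=A(A'-B')+(A-B)B'.$$
Multiply on the left by $1_U$. The last term tends to zero. By (4), the first has upper limit at most $\|A\|\,\|1_{U_0}(A'-B')\|$, which is small for small $U_0$. The estimate on the right is symmetric. So $AA'\approx BB'$.

Now suppose that $H=H^*\in\mathcal L$ and $N_zH\ge2\gamma_z>0$ for each $z$. Then $1_{U_z}H1_{U_z}\ge\gamma_z1_{U_z}$ for some neighbourhood $U_z$. Choose finitely many real $\varphi_i\in C_c(U_{z_i})$ with $\sum\varphi_i^2=1$. Modulo $\mathcal J$,
$$H\equiv\sum\varphi_iH\varphi_i\ge\min_i\gamma_{z_i}>0 .$$
Taking $H=\rho-A^*A$ with $\rho>\sup_z\|N_zA\|^2$, and using (6), gives the norm formula. Taking $H=A^*A$ and $H=AA^*$ shows that $A$ is invertible in $\mathcal L/\mathcal J$ if all its models are invertible. The converse holds because $N_z$ is a unital homomorphism vanishing on $\mathcal J$.

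Invertibility in the C\*-algebra $\mathcal L/\mathcal J$ is the same as invertibility modulo $\mathcal J$ among all bounded continuous families. This implies the Fredholm property with parameter, by Atkinson's theorem and the Neumann series. Conversely, a Fredholm family has a continuous inverse modulo compact operators near each $v$. Glue these to the true inverse at large $v$ by a partition of unity. ∎

## 3. Symbols are models

We use the Calderón–Vaillancourt inequality [12]. If $a$ is a smooth function on $\mathbb R^{2d}$ with values in the bounded operators on a Hilbert space, then
$$\|a(u,D_u)\|\le C_d\max_{|\alpha|\le\nu_d}\sup\|\partial^\alpha a\|,\tag{CV}$$
where $C_d$ and $\nu_d$ depend only on $d$.

Let $S^0$ be the space of operator-valued functions $Q(\lambda)$ for which $\lambda^\alpha\partial^\beta Q$ is bounded whenever $|\alpha|\le|\beta|$. We need two consequences of (CV).

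* Let $Q\in S^0$ be independent of $(x,r)$. All $(t,p)$-derivatives of $\partial_\zeta^\alpha[Q(e^{-t}\zeta,p)]$ are $O(|\zeta|^{-|\alpha|})$. So $Q(r\zeta,D_t)$ is uniformly bounded, and norm smooth for $\zeta\ne0$. By Plancherel's theorem in $x$, $\operatorname{Op}(Q)$ is a bounded family. It is homogeneous.
* Let $Q(x,r,\cdot)\in S^0$ be smooth and compactly supported in $(x,r)$. Then $\operatorname{Op}(Q)$ is bounded, by (CV) in the variables $(x,t)$. It belongs to $S^0$, because $v^\alpha\partial_v^\beta\operatorname{Op}(Q)=\operatorname{Op}(r^{|\beta|-|\alpha|}w^\alpha\partial_w^\beta Q)$.

By induction on the length and a partition of unity, $\Psi\subset S^0$, smoothly in auxiliary parameters. So these facts apply to the families $P$ in (iii).

They also let us *freeze coefficients*. Suppose $Q(x,r,\cdot)\in S^0$ is smooth near $(x_0,r_0)$ and vanishes at that point. Near that point, $Q=(r-r_0)Q_0+\sum(x-x_0)_jQ_j$ with compactly supported $Q_j$. Therefore
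$$\big\|1_{\{|x-x_0|+|r-r_0|<\varepsilon\}}\operatorname{Op}(Q)\big\|=O(\varepsilon).\tag{7}$$

**Lemma 2.** *$\Psi\subset\mathcal L$, and $N_zA=\sigma_z(A)(v,D_x)$.*

*Proof.* Let $z$ be regular. Freeze the classical symbol at $z$, as in (7). It then differs from the principal symbol by a bounded function $e(v,\xi)$ that vanishes at infinity. Splitting at $|\xi|=R$ and using the Hilbert–Schmidt norm gives
$$\|1_Ue(v,D_x)\|\le\sup_{|\xi|>R}|e|+C(|U|R^m)^{1/2}.\tag{8}$$
This proves the estimate on the left. Applied to $A^*$, it proves the estimate on the right.

Let $z$ be singular. Replace $A$ by $\chi A\chi$, and put $B=\operatorname{Op}(P(0,0,\cdot))$ and $T=A-B$. By (iii) and (7), $\|1_UT\|\to0$. It remains to move the cutoff to the right.

Conjugating $B$ by $e^{iqt}$ shifts $p$ by $q$. Conjugating by $e^{iq\cdot x}$ shifts $\eta$ by $rq$. Differentiation in $q$ gives
$$\|[e^{iqt},B]\|\le C|q|,\qquad\|1_{\{r\le\rho\}}[e^{iq\cdot x},B]\|\le C\rho|q|.$$
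Put $f_\varepsilon=g(\varepsilon t)\theta(x/\varepsilon)$. Here $\theta$ is a cutoff at $0$, and $g$ is smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Fourier inversion for $g'$ and $\theta$ gives
$$\|[f_\varepsilon,B]\|\le C(\varepsilon+\varepsilon^{-1}e^{-1/\varepsilon}).$$
If $f_\varepsilon=1$ on $U$, then
$$T1_U=f_\varepsilon T1_U+[A,f_\varepsilon]1_U-[B,f_\varepsilon]1_U .$$
The middle term tends to zero as $U$ shrinks, since $A$ is local. The other two tend to zero with $\varepsilon$, since $\operatorname{supp}f_\varepsilon$ shrinks to $z$. ∎

Next we compute models at points $y$ near $z$. Let $b=\operatorname{Op}(P)$, with $P$ independent of $(x,r)$. At $y=(x_0,r_0,\omega)$ with $r_0>0$, use the chart formed by $(x-x_0,t-t_0)$ and a chart of $\Omega$ at $\omega$. Put
$$b_y=(N_\omega P)(r_0v,r_0D_x,D_t).$$
If $\Omega$ is finite, $N_\omega P$ means the principal symbol. If $y$ is on the edge, put $b_y=b$. Likewise put $b_y=b$ for a Fourier multiplier $b$ in a regular chart.

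**Lemma 3.** *Let $P$ be as in (iii), or independent of $(x,r)$. Let $y=(x_0,r_0,\omega)$ and $b=\operatorname{Op}(P(x_0,r_0,\cdot))$. Then $\|1_U(\operatorname{Op}(P)-b_y)1_U\|\to0$ as $U$ shrinks to $y$.*

*Proof.* For $r_0=0$ this is (7). For $r_0>0$ we may drop the factors $r^{\pm c}$, since $r/r_0\to1$ on $U$. Apply (7) to
$$P(x,r,w,\eta,p)-P(x_0,r_0,r_0w/r,r_0\eta/r,p).$$
This replaces the operator by $P(x_0,r_0,r_0v,r_0D_x,D_t)$, a Fourier multiplier in $(x,t)$. The estimate of Lemma 2 on $\Omega$ is uniform in the parameter, so Plancherel's theorem finishes the proof. For finite $\Omega$, use (8). ∎

**Proof of (a) and (b).** Along an edge, the symbol (2) is smooth in $x$, in $\zeta\ne0$ and in auxiliary parameters. By Lemma 3, the symbols off the edge are $\sigma_j(P(x,r,\cdot))$, evaluated at $\lambda=(rv,r\xi,p)$. By induction on the length, they are smooth up to the boundary. At $r=0$ they satisfy (3). Thus $\sigma(\Psi)\subset\Sigma$.

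By Lemmas 1 and 2, it remains to compare $\sigma_z(\zeta)$ with the family $\sigma_z(v,D_x)$. The symbol is norm continuous on the unit sphere, and $\sigma_z(\mu\zeta)$ is unitarily equivalent to $\sigma_z(\zeta)$. If $m>0$, Plancherel's theorem therefore shows that the two have the same supremum norm. It also shows that the family is invertible exactly when all $\sigma_z(\zeta)$, $\zeta\ne0$, are.

If $m=0$ and $V\ne0$, the family has the extra value $\sigma_z(0)$. As $\mu\to0$, the operators $\sigma_z(\mu\zeta)$ converge strongly to it, together with their adjoints. Indeed, for Schwartz $f$, the functions $P(0,0,\mu e^{-t}\zeta,D_t)f$ converge pointwise. By integration by parts they are uniformly $O((1+|t|)^{-1})$, so they converge in $L^2$. The same argument applies to the adjoints after Fourier transformation. Upper and lower bounds for the symbol and its adjoint therefore pass to $\zeta=0$.

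These facts survive uniform limits, so they hold on $\overline\Psi$. Finally, if $A$ is Fredholm with parameter, the inverses of its symbols are bounded by $\|(A+\mathcal J)^{-1}\|$. Hence the boundary values of the symbols are invertible too. ∎

## 4. Tame operators

For (c) we need a supply of operators that is stable under products and coordinate changes. We define it by requiring that an operator remain good when one zooms in at an edge.

For a singular model space $X$, let $X'=\mathbb R^m\times(0,\infty)\times\Omega$. It has smaller length than $X$. Define
$$\beta_{x,r}:X'\to X,\qquad(x',r',\omega)\mapsto(x+rx',rr',\omega).$$
The *zoom* of a family $C$ on $X$ is the family on $X'$ given by
$$C_{x,r}(w)=\beta_{x,r}^*\,C(w/r)\,(\beta_{x,r}^*)^{-1},\qquad r>0 .$$

Let $Y$ be any stratified manifold, possibly noncompact. Families may depend on an auxiliary parameter $s$ in a manifold with corners. The following definition is by induction on the length.

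**Definition.** A family $A$ on $Y$ is *tame* if every point $(s_0,z)$ has a cutoff $\chi$, in $s$ and on $Y$, with the following property.

* If $z$ is regular, $\chi A$ is a classical zero-order operator with parameter, smooth in $s$. Its kernel, Fourier transformed in $v$, is supported in a fixed compact subset of $V^*\times Y^\circ\times Y^\circ$.
* If $z$ is singular, the kernel of $\chi A$ is supported in a fixed compact subset of $U\times U$, for a chart $U$ at $z$. Its zoom extends to $r=0$ as a tame family on $X'$ with auxiliary parameters $(s,x,r)$.

Call $K(y,\cdot)$ the *row* of a kernel $K$ through $y$. The rows of a tame family through a compact set are supported in a compact set. Apply this to the zoom and the compact set $\{x'=0,\ r'=1\}\times\Omega$. The row of $\chi A$ through $(x,r,\omega)$ is then supported in the image under $\beta_{x,r}$ of a fixed compact set. Hence:

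> **(S)** Rows through points sufficiently close to a singular point $z$ are supported arbitrarily close to $z$.

**Lemma 4.**

1. *Tame families form an algebra containing the smooth families of functions in $C^\infty(Y)$. In the definition, $\chi$ may be shrunk and any chart may be used.*
2. *Tameness is preserved by diffeomorphisms and by invertible affine substitutions $v\mapsto Lv+q$, both depending smoothly on $s$. It is also preserved by smooth substitutions in $s$, and by integration in auxiliary parameters against $C_c^\infty$ functions.*
3. *A family $a(u,D_u,v)$ on $\mathbb R^d\times Y$ is tame if and only if its left symbol $a(u,\xi,v)$ is tame on $Y$, with parameter $(\xi,v)$ and auxiliary parameter $u$.*

*Proof.* We prove all parts together by induction on the length.

At regular points, 1 and 2 are the standard rules of the classical calculus, and they preserve the support condition. In 3, both sides impose the same condition on the same kernel, written in the variables $(u,u-u')$.

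At a singular point, each assertion reduces to assertions on $X'$, as follows.

*Functions.* The zoom of a function $f$ is $f\circ\beta_{x,r}$, which is smooth up to $r=0$. So functions are tame, and cutoffs may be shrunk. In particular, the condition at a point depends only on the rows through a neighbourhood of it.

*Diffeomorphisms and charts.* By (S), only the germ of the map (1) at $z$ matters. Extend this germ to a diffeomorphism $H$ of $X$ of the same form. Then $H\circ\beta_{x,r}=\beta_{F(x),r}\circ H_{x,r}$, where
$$H_{x,r}(x',r',\omega)=\Big(\frac{F(x+rx')-F(x)}r,\ r',\ G(x+rx',\omega)\Big).$$
This is a family of diffeomorphisms of $X'$, smooth up to $r=0$. The zoom therefore changes by a smooth family of diffeomorphisms and a substitution in the auxiliary parameters.

*Sums and products.* Sums are now clear. By (S), for a sufficiently small cutoff $\chi_1$ we have $\chi_1AA'=\chi_1(\chi A)(\chi A')$. The zoom of a product is the product of the zooms.

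*Parameters.* The zoom of $C(Lv+q)$ is $C_{x,r}(Lw+rq)$. Zooming commutes with substitution and integration in $s$.

*Symbols.* The zoom of $a(u,D_u,v)$ with centre $(u,x)$ and scale $r$ is
$$a_{x,r}(u+ru',D_{u'},w)\quad\text{on }\mathbb R^d\times X',$$
where $a_{x,r}$ is the zoom of $a$. By induction, this operator is tame exactly when $a_{x,r}(u+ru',\xi,w)$ is. That is equivalent to tameness of $a_{x,r}(u,\xi,w)$: set $u'=0$ in one direction, and substitute $u+ru'$ in the other. Compactness of the support in the $\mathbb R^d$ variables follows as in (S), after shrinking the cutoff. ∎

Let $\mathcal T$ be the algebra of tame families on the compact manifold $M$.

**Lemma 5.** *We have $\mathcal T\subset\Psi$, smoothly in auxiliary parameters. If $Q(\lambda)$ is tame on the link at $z$ and $\chi$ is a cutoff at $z$, then $\chi\operatorname{Op}(Q)\chi\in\mathcal T$, and its model at $z$ is $\operatorname{Op}(Q)$.*

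*Proof.* Use induction on the length. Let $A\in\mathcal T$ and $C=\psi A\varphi$. Condition (ii) is immediate.

If the supports of $\varphi$ and $\psi$ are disjoint, (S) shows that the rows of $C$ vanish near every singular point. So its kernel is supported in a compact subset of $M^\circ\times M^\circ$ that misses the diagonal. It is therefore smooth and Schwartz in $v$, which gives (i).

Suppose the supports lie in a singular chart. The zoom of $C$ is tame: near $r=0$ by the definition, and for $r>0$ by Lemma 4(2). Write $X'=\mathbb R^{m+1}_{x',t'}\times\Omega$. Let $P(x,r,w,\eta,p)$ be the left symbol of $(r')^cC_{x,r}(w)(r')^{-c}$ at $(x',t')=(0,0)$.

By Lemma 4, $P$ is tame on $\Omega$. By induction it is a smooth family in the class $\Psi$ on $\Omega$. It has compact support in $(x,r)$. In logarithmic coordinates, $\beta_{x,r}$ is $(x',t')\mapsto(x+rx',t+t')$. Hence the left symbol of $r^cCr^{-c}$ is $P(x,r,rv,r\xi,p)$. Thus $C=\operatorname{Op}(P)$, which is (iii). By the estimates of Section 3, $A(v)$ is a smooth family of bounded operators.

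For the second assertion, put $B=\operatorname{Op}(Q)$. The symbol $Q(e^{-t}v,e^{-t}\xi,p)$ is tame by Lemma 4(2). So $B$ is tame on $X'$, by Lemma 4(1) and 4(3). Since $B$ is translation invariant and homogeneous, it equals its own zoom. The zoom of $\chi B\chi$ is therefore $(\chi\circ\beta_{x,r})B(\chi\circ\beta_{x,r})$, which is tame. Finally, the model of $\chi B\chi$ is $B$ by (5). ∎

## 5. The algebra and its range

Let $E_z$ be the norm closure of the set of families $\operatorname{Op}(P)$, where $P$ is in the class $\Psi$ on the link and is independent of $(x,r)$. At a regular point, let $E_z$ be the closure of the multipliers $e(v,D_x)$ with $e$ smooth and homogeneous of degree zero. Put
$$\mathcal P=\{A\in\mathcal L:\ N_zA\in E_z\text{ for all }z\}.$$
This set is closed, and $\mathcal T\subset\Psi\subset\mathcal P$. We prove by induction on the length that
$$\overline{\mathcal T}=\overline\Psi=\mathcal P,\quad\text{and this is a C*-algebra.}\tag{9}$$
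We may thus assume that, on every link, $\overline\Psi$ is closed under adjoints and $\mathcal T$ is dense in it. For a finite link this is elementary: $\Psi$ consists of classical symbols in the parameter, and cutting off their Fourier transforms on large balls approximates them uniformly.

### Step 1. $E_z$ is closed under adjoints, and $N_z\mathcal T$ is dense in it

At a regular point the first claim is clear. For the second, take a classical symbol $e$ with the required principal part. Cut off its Fourier transform, which changes $e$ by a Schwartz function. Then $\chi e(v,D_x)\chi$ is tame and has the required model.

At a singular point, let $Q\in\overline\Psi$ on the link and $g\in\mathcal S(\mathbb R^2)$. Put
$$Q^g(\zeta,p)=\iint g(\tau,q)\,Q(e^\tau\zeta,p-q)\,d\tau\,dq .$$
Then $Q^g(e^{-t}\zeta,p)$ is the convolution of $Q(e^{-t}\zeta,p)$ with $g$ in the variables $(t,p)$. Derivatives can be put on $g$, so (CV) gives
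$$\|\operatorname{Op}(Q^g)\|\le C\|Q\|\max_{|\alpha|\le\nu_1}\|\partial^\alpha g\|_{L^1}.\tag{10}$$
If $Q$ is tame and $g\in C_c^\infty$, then $Q^g$ is tame by Lemma 4(2). By Lemma 5, (10) and the induction hypothesis, every $\operatorname{Op}(Q^g)$ lies in $\overline{N_z\mathcal T}\subset E_z$.

Conversely, if $P\in\Psi$ on the link, all $(t,p)$-derivatives of $P(e^{-t}\zeta,p)$ are uniformly bounded. So (CV) gives $\operatorname{Op}(P^g)\to\operatorname{Op}(P)$ as $g$ runs through an approximate identity. The families $\operatorname{Op}(Q^g)$ are therefore dense in $E_z$, and so is $N_z\mathcal T$.

For adjoints, write $g(t,D_t)^*=g^\dagger(t,D_t)$, where $g^\dagger$ is again Schwartz. Translate this scalar identity in $(t,p)$ and integrate weakly against $Q^*$. The result is
$$\operatorname{Op}(Q^g)^*=\operatorname{Op}\big((Q^*)^{g^\dagger}\big)\in E_z .$$

### Step 2. Compatibility is continuity

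By Lemma 3 and (5), $\|b_y\|\le2\|b\|$ for $y$ near $z$. The factor $2$ allows for the different frozen measures. So $b\mapsto b_y$ extends to $E_z$, and we still have $\|1_U(b-b_y)1_U\|\to0$ as $U$ shrinks to $y$.

Let $\Gamma$ be the space of collections $(b^z)_{z\in M}$, with $b^z\in E_z$, such that for every $z$
$$\|b^y-(b^z)_y\|\to0\quad\text{as }y\to z.\tag{11}$$
They are bounded, because $M$ is compact. We identify symbols with models as in Section 3.

First, $\Sigma\subset\Gamma$. For $y$ in the stratum of $z$, (11) is continuity of the symbol. For $y=(x,r,\omega)$ with $r>0$, (3) says that the symbol of $(b^z)_y$ is the boundary value of $\sigma_j$ at $(0,0,\omega)$. So (11) follows from uniform continuity of $\sigma_j$ on the compact sphere bundle over the blown-up stratum.

Second, the map $N:A\mapsto(N_zA)_z$ sends $\mathcal P$ into $\Gamma$. Indeed, if $U$ is a small neighbourhood of $z$ and $y\in U$, then (5) at $y$ gives
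$$\|N_yA-(N_zA)_y\|\le2\|1_U(A-N_zA)1_U\|,$$
and the right side tends to zero as $U$ shrinks.

### Step 3. Quantization

Let $(b^z)\in\Gamma$ and $\varepsilon>0$. By Step 1, choose $A_z\in\mathcal T$ with $\|N_zA_z-b^z\|<\varepsilon$. Both $(b^y)_y$ and $(N_yA_z)_y$ satisfy (11). Hence
$$\|N_yA_z-b^y\|<3\varepsilon$$
for $y$ in a neighbourhood $U_z$ of $z$. Take a finite smooth partition of unity $(\varphi_i)$ subordinate to sets $U_{z_i}$, and put $A=\sum\varphi_iA_{z_i}\in\mathcal T$. For every $y$,
$$\|N_yA-b^y\|\le\sum\varphi_i(y)\,\|N_yA_{z_i}-b^y\|<3\varepsilon .$$
So $N\mathcal T$ is dense in $\Gamma$.

### Proof of (c) and (d)

The closure $\overline{\mathcal T}$ contains $\mathcal J$. Indeed, it contains the families $g(v)\langle\cdot,f_1\rangle f_2$ with $\hat g\in C_c^\infty$ and $f_1,f_2\in C_c^\infty(M^\circ)$, and these span a dense subspace of $\mathcal J$.

By Lemma 1, $N$ is isometric on $\mathcal L/\mathcal J$. So $N\overline{\mathcal T}$ is closed, and Step 3 gives $N\overline{\mathcal T}=\Gamma$. Since $N\mathcal P\subset\Gamma$ and $\ker N=\mathcal J$, we get $\mathcal P=\overline{\mathcal T}$. This set is an algebra because $\mathcal T$ is, and it is closed under adjoints by Step 1. This proves (9).

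The inclusions $N\mathcal T\subset\Sigma\subset\Gamma$ now give $\Gamma=\overline\Sigma$, which proves (c).

Smoothness of an operator-valued function is preserved by pointwise products, inverses and Cauchy integrals of resolvents. It is preserved by adjoints because the density $h$ is smooth. The same holds for matrices. So $\Sigma^\infty$ is a dense \*-subalgebra of $\overline\Sigma$ closed under holomorphic functional calculus. Its preimage $\Psi^\infty$ has the same properties in $\overline\Psi$, and (d) follows from (c). ∎

## 6. Why the original statement needs correction

**Proposition.** *Let $M$ be the suspension of a circle, with exactly conical metric near its two vertices, and let $V=\mathbb R$. Then $\sigma(\Psi)\ne\Sigma$, and neither $\Psi$ nor $\Sigma$ is closed under adjoints.*

*Proof.* Work at one vertex, and conjugate by $r^c$ so that the measure becomes $dt\,d\omega$. Let $\Pi$ be the projection onto constants on the circle. Choose $g\in C_c^\infty(-2,2)$ with $g\ge0$ and $g=1$ on $[-1,1]$. Choose a smooth $\kappa\ge0$ with $\kappa(\tau)=0$ for $\tau\le0$ and $\kappa(\tau)=e^{-\sqrt\tau}$ for $\tau\ge1$. Let $b_\pm(v)$ have kernel
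$$g(e^{-t}v)\,\kappa(\pm(t-t'))\,\Pi .$$
These operators have the form (2), with the smoothing families $P_\pm=g(w)\hat\kappa(\pm p)\Pi$. Taking all other symbols to be zero, we obtain two elements of $\Sigma$.

For $Q(w,p)\in S^0$, let $\check Q(w,\tau)$ be its inverse Fourier transform in $p$. Two integrations by parts give, for $\tau\ne0$,
$$\|\check Q(w,\tau)\|\le C\tau^{-2}(1+|w|)^{-1},\qquad\|\partial_w\check Q(w,\tau)\|\le C\tau^{-2}.\tag{12}$$

*The symbol $b_+$ is not attained.* Suppose that $A\in\Psi$ has this symbol. Take nonnegative radial functions $\psi,\varphi$ with disjoint supports close to the vertex, with $\psi=1$ near the vertex and $\varphi\not\equiv0$. In the representation (iii) of $A$ near the vertex, write $P(r)=P(0)+rQ(r)$.

By (12), the kernel of $\psi\,r\operatorname{Op}(Q)\varphi$ is $O(|v|^{-1}|t-t'|^{-2})$, and $|t-t'|$ is bounded below on its support. Schur's test and condition (i) give
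$$\|\psi b_+(v)\varphi\|=O(|v|^{-1}).$$
Now apply $\psi b_+(v)\varphi$ to the function $\varphi$, and look at $\log v\le t\le\log v+1$. For large $v$ this gives
$$\|\psi b_+(v)\varphi\|\ge C^{-1}e^{-\sqrt{\log v+C}},$$
a contradiction.

*Adjoints.* Let $A=\chi b_-\chi$, with $\chi$ a radial cutoff at the vertex. We check that $A\in\Psi$.

If $\psi$ vanishes near the vertex, then $\psi A\varphi$ has compact support in $v$ and a smooth Hilbert–Schmidt kernel. The kernel stays Hilbert–Schmidt under the admissible vector fields, which near the vertex are fields on the circle. So $\psi A\varphi\in J_\infty$.

If $\psi$ is supported very near the vertex, then $\psi A\varphi$ is a constant multiple of $\psi b_-=\operatorname{Op}(\psi P_-)$, because the kernel vanishes unless $r'\le r$. The constant is the value of $\varphi$ at the vertex, and a change of chart only conjugates $\Pi$. Splitting a general $\psi$ into these two kinds of function proves (i)–(iii).

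The model of $A$ is $b_-$, so the model of $A^*$ is $b_-^*$. Its kernel is $\kappa(\tau)g(e^\tau w)\Pi$, where $\tau=t-t'$ and $w=e^{-t}v$. If $b_-^*$ had the form (2), this kernel would satisfy the second bound in (12). Comparing $w=0$ with $w=2e^{-\tau}$ would give $\kappa(\tau)=O(e^{-\tau})$, which is false. So $A^*\notin\Psi$ and $\sigma(A)^*\notin\Sigma$. ∎
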